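\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Ncov}{\mathcal N}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\title[The Dini condition without hyperbolicity]{Necessity of the Dini condition in Liv\v{s}ic's theorem and the Ma\~n\'e lemma, without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenkinson and Zhao proved that, on an infinite hyperbolic basic set, Liv\v{s}ic's theorem and the Ma\~n\'e lemma fail for every modulus of continuity which violates the Dini condition. We remove the hyperbolicity hypothesis. On a compact connected manifold, both results fail for every such modulus and every non-periodic $C^1$ diffeomorphism, or bi-Lipschitz homeomorphism. On a compact metric space, they fail for every transitive Lipschitz map, invertible or not, unless the space can be covered by $o(\log(1/r))$ sets of diameter $r$ along a sequence $r\to0$; the system is then a periodic orbit or an adding machine. This exception is exact: when it occurs, and Liv\v{s}ic's theorem holds for H\"older functions, both results extend to a modulus which is not Dini.
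\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Liv\v{s}ic's theorem \cite{Liv71,Liv72} says that invariant measures are the only obstructions to solving the cohomological equation, with H\"older data, over a transitive hyperbolic system. The Ma\~n\'e lemma of ergodic optimization (see \cite{Je}) is the corresponding statement for inequalities. Both remain true for any modulus of continuity satisfying the Dini condition \cite{Liv71,Bo}, and Jenkinson \& Zhao \cite{JZ} recently proved that, on infinite basic sets, both are false for all other moduli.

In this paper we show that this failure does not depend on hyperbolicity. It occurs for every diffeomorphism of a compact connected manifold, apart from the periodic ones. For transitive Lipschitz maps of compact metric spaces, we identify the exceptions by a condition on covering numbers.

To fix notation, let $T$ be a continuous self-map of a non-empty compact metric space $(X,d)$, with set of invariant Borel probability measures $\M_T$. For $f\in C(X)$ write $S_nf:=\sum_{i=0}^{n-1}f\circ T^i$ (with $S_0f:=0$), $\mu(f):=\int f\,d\mu$ and $\beta(f):=\max_{\mu\in\M_T}\mu(f)$. If $f=v\circ T-v$ with $v\in C(X)$, then $f$ is a \emph{continuous coboundary}, with \emph{transfer function} $v$. Any $u:X\to\R$ with $f+u-u\circ T\le\beta(f)$ is called a \emph{sub-action} for $f$. The map $T$ is \emph{transitive} if for all non-empty open $U,V$ some $T^n(U)$, $n\ge1$, meets $V$.

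A \emph{concave modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ which vanishes only at $0$, and it is \emph{Dini} if $\int_0^1\omega(r)/r\,dr<\infty$. We write $|f|_\omega:=\sup_{x\ne y}|f(x)-f(y)|/\omega(d(x,y))$ and $\Lip_\omega(X):=\{f:|f|_\omega<\infty\}$, and set
\[
\W_\omega:=\{f\in\Lip_\omega(X):\mu(f)=0\text{ for all }\mu\in\M_T\}.
\]
Since $\|f\|_\infty\le\omega(\diam X)|f|_\omega$ on $\W_\omega$, this is a Banach space with norm $|\cdot|_\omega$. We say that \emph{Liv\v{s}ic's theorem holds for $\omega$} if $\W_\omega$ consists of continuous coboundaries, and that \emph{the Ma\~n\'e lemma holds for $\omega$} if each $f\in\Lip_\omega(X)$ has a continuous sub-action.

The earlier negative results are as follows. Kocsard \cite{Ko} proved that every non-periodic homeomorphism admits a continuous function with zero integrals which is not a continuous coboundary, without prescribing its modulus of continuity. For a prescribed non-Dini modulus, Jenkinson, Zhang \& Zhao \cite[Theorem~B]{JZZ} disproved the Ma\~n\'e lemma for Lipschitz expanding open maps of infinite spaces. The closest work to ours is \cite{JZ}, where both results are disproved for infinite basic sets \cite[Theorem~1.1]{JZ} and Anosov diffeomorphisms \cite[Corollary~1.2]{JZ}. The construction there \cite[Theorem~1.3]{JZ} requires an orbit whose past and future have disjoint closures. Such an orbit does not exist if the system has only one minimal set, and so never exists if it is minimal or uniquely ergodic.

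Our main result needs no such hypothesis.

\begin{thm}\label{thm:manifold}
Let $T$ be a bi-Lipschitz homeomorphism, for example a $C^1$ diffeomorphism, of a compact connected Riemannian manifold $M$, with or without boundary. Let $\omega$ be a concave modulus which is not Dini. The following are equivalent:
\begin{itemize}
\item[(a)] $T^k=\mathrm{id}$ for some $k\ge1$;
\item[(b)] Liv\v{s}ic's theorem holds for $\omega$;
\item[(c)] the Ma\~n\'e lemma holds for $\omega$;
\item[(d)] every $f\in\W_\omega$ has a bounded sub-action.
\end{itemize}
\end{thm}

The class of moduli cannot be enlarged, as (b)--(d) hold for transitive Anosov diffeomorphisms whenever $\omega$ is Dini. On general compact spaces there are non-periodic exceptions. To describe them, let $\Ncov(Y,r)$ be the least number of sets of diameter at most $r$ needed to cover $Y\subseteq X$, and call $Y$ \emph{thin} if
\[
\liminf_{r\to0}\frac{\Ncov(Y,r)}{\log(1/r)}=0.
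\]
Sets of positive lower box dimension are not thin. Nor is any infinite subshift, with its usual metric, by the Morse--Hedlund theorem \cite{MH}.

\begin{thm}\label{thm:orbit}
Let $T$ be a bi-Lipschitz homeomorphism of a compact metric space, let $z$ be a point whose orbit $\{T^kz:k\in\Z\}$ is not thin, and let $\omega$ be a concave modulus which is not Dini. Then the sums $S_Nf(T^{-N}z)$, $N\ge1$, are unbounded for all $f$ in a residual subset of $\W_\omega$. In particular, there is $f\in\W_\omega$ such that $\inf u=-\infty$ for every sub-action $u$ for $f$.
\end{thm}

For transitive maps we can dispense with invertibility, and there is a converse.

\begin{thm}\label{thm:transitive}
Let $T$ be a transitive Lipschitz self-map of a compact metric space $X$.
\begin{itemize}
\item[(a)] If $X$ is not thin, then for every concave modulus $\omega$ which is not Dini, there is $f\in\W_\omega$ such that $\inf u=-\infty$ for every sub-action $u$ for $f$.
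\item[(b)] If $X$ is thin, and Liv\v{s}ic's theorem holds for the modulus $r^\alpha$ for some $\alpha\in(0,1)$, then there is a concave modulus $\omega$, not Dini, such that $f-\beta(f)$ is a continuous coboundary for every $f\in\Lip_\omega(X)$.
\end{itemize}
\end{thm}

Thus, among transitive Lipschitz maps satisfying a H\"older Liv\v{s}ic theorem, the Dini condition is necessary (for either result) if and only if the phase space is not thin. Thinness is very restrictive: by Lemma~\ref{lem:MH}, a transitive Lipschitz map of a thin space is a periodic orbit or an adding machine. The same lemma gives the following.

\begin{cor}\label{cor:cases}
Let $\omega$ be a concave modulus which is not Dini. Some $f\in\W_\omega$ has no sub-action which is bounded below, in each of the following cases:
\begin{itemize}
\item[(a)] $T$ is a bi-Lipschitz homeomorphism, and is not equicontinuous on some orbit closure;
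\item[(b)] $T$ is Lipschitz and transitive, and either $T$ is not equicontinuous or $X$ is not totally disconnected.
\end{itemize}
\end{cor}

An expansive homeomorphism of an infinite compact space is never equicontinuous, so case (a) applies as soon as there is a non-periodic point in a compact hyperbolic set. It therefore contains the non-existence assertions of \cite[Theorem~1.1 and Corollary~1.2]{JZ}. Our functions, unlike those of \cite{JZ}, come from the uniform boundedness principle, and we give no growth rate for their Birkhoff sums.

The test functions for Theorem~\ref{thm:orbit} are sums $\sum_nb_n(\psi_n\circ T^n-\psi_n)$. Series of this kind go back to Zinsmeister \cite[\S3]{BJ}, Morris \cite{Mo07} and Bousch \cite{Bo23}, and the way of adapting $b_n$ to $\omega$ is taken from \cite{JZ}. There, $\psi_n$ is one fixed function. Here it is concentrated in an exponentially small neighbourhood of an orbit segment of length $n$, and the main step is to find one point whose orbit segments have neighbourhoods of measure at most $1/2$ at all the relevant scales. For Theorem~\ref{thm:manifold} we combine this with the Hausdorff dimension argument used by Repov\v{s} \& \v{S}\v{c}epin \cite{RS}, and by Maleshich \cite{Ma}, for Lipschitz and H\"older cases of the Hilbert--Smith conjecture. Theorem~\ref{thm:transitive}(a) rests instead on a lower bound for discrepancy, in the spirit of the theory of irregularities of distribution (cf.~\cite{Sc,Gr}).

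Theorem~\ref{thm:orbit} is proved in Section~\ref{sec:proof}. Section~\ref{sec:manifolds} describes thin invariant sets, and contains the proofs of Corollary~\ref{cor:cases} and Theorem~\ref{thm:manifold}. Theorem~\ref{thm:transitive} is proved in Section~\ref{sec:transitive}, and Section~\ref{sec:remarks} gives examples concerning the hypotheses, and notes a case which remains open.

\section{Proof of Theorem~\ref{thm:orbit}}\label{sec:proof}

In this section $\omega$ is a concave modulus which is not Dini. Our first lemma is a dyadic variant of \cite[Lemma~2.1]{JZ}.

\begin{lem}\label{lem:coefficients}
For each $\lambda>1$ there are numbers $b_n\ge0$ $(n\ge1)$, vanishing unless $n$ is a power of $2$, such that
\begin{equation}\label{eq:coefficients}
\sum_nb_n\min\{1,\lambda^nr\}\le\omega(r)\quad(r\ge0),\qquad\sum_nnb_n=\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega'$ be the right derivative of $\omega$, which is non-negative and non-increasing. Put $c_n:=\lambda^{-n}\big(\omega'(\lambda^{-n})-\omega'(\lambda^{1-n})\big)\ge0$ for $n\ge1$, and $W(r):=\sum_nc_n\min\{1,\lambda^nr\}$. Then $W(r)=\int_0^r\sigma$, where $\sigma=\omega'(\lambda^{-m})-\omega'(1)$ on $[\lambda^{-m-1},\lambda^{-m})$ for $m\ge0$, and $\sigma=0$ on $[1,\infty)$. So $\sigma\le\omega'$, and $\sigma(s)\ge\omega'(\lambda s)-\omega'(1)$ for $s<1$. Hence $W\le\omega$, and $W(r)\ge\omega(r)/\lambda-\omega'(1)r$ for $r\le1$. It follows that
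\[
\sum_nc_n(1+n\log\lambda)=\int_0^1\frac{W(r)}r\,dr=\infty,
\]
so $\sum_nnc_n=\infty$. Now take $b_{2^k}:=\sum_{2^k\le n<2^{k+1}}c_n$ for $k\ge0$.
\end{proof}

Suppose that $F$ is a finite set of positive integers, and that, for $n\in F$, the functions $\psi_n$ and $\psi_n\circ T^n$ are $\lambda^n$-Lipschitz with values in $[0,1]$. If $v:=\sum_{n\in F}b_nS_n\psi_n$, then \eqref{eq:coefficients} gives
\begin{equation}\label{eq:test}
v\circ T-v=\sum_{n\in F}b_n(\psi_n\circ T^n-\psi_n)\in\W_\omega,\qquad|v\circ T-v|_\omega\le2.
\end{equation}

The next lemma allows us to work with such finite sums. A \emph{backward orbit} is a sequence $(z_{-N})_{N\ge0}$ with $Tz_{-N-1}=z_{-N}$.

\begin{lem}\label{lem:UBP}
Let $(z_{-N})$ be a backward orbit. Either there is $C>0$ such that $|S_Nf(z_{-N})|\le C|f|_\omega$ for all $f\in\W_\omega$ and $N\ge1$, or the sums $S_Nf(z_{-N})$ are unbounded for a residual set of $f\in\W_\omega$. In the second case, there is $f\in\W_\omega$ all of whose sub-actions are unbounded below.
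\end{lem}

\begin{proof}
The dichotomy is the Banach--Steinhaus theorem. In the second case, after a change of sign, some $f\in\W_\omega$ has $\sup_NS_Nf(z_{-N})=+\infty$. As $\beta(f)=0$, each sub-action $u$ for $f$ satisfies $u(z_{-N})\le u(z_0)-S_Nf(z_{-N})$.
\end{proof}

For the rest of this section, $T$ is a homeomorphism, and $L\ge2$ is a Lipschitz constant for both $T$ and $T^{-1}$. Orbits are two-sided. Let $\Gamma_n(y):=\{y,Ty,\dots,T^{n-1}y\}$, and let $B_n(y,r)$ be the open $r$-neighbourhood of $\Gamma_n(y)$.

\begin{lem}\label{lem:local}
Let $\Orb$ be an orbit, $\mu\in\M_T$, $n\ge1$ and $r>0$, and suppose that $\Ncov(\Orb,2L^{8n}r)>2n$. For every $y\in\Orb$ there is $y'\in\Orb$ with $d(y,y')\le L^{10n}r$ and $\mu(B_n(y',r))\le1/2$.
\end{lem}

\begin{proof}
We may assume that $\mu(B_n(y,r))>1/2$, as otherwise $y'=y$ will do. For some $0\le i<n$, the ball $B$ of radius $r$ about $T^iy$ then has measure greater than $1/(2n)$. So $B\cap T^{-p}B\ne\emptyset$ for some $1\le p<2n$. This gives $d(T^{i+p}y,T^iy)\le(L^p+1)r\le L^{2n}r$, and so
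\[
\eta:=d(T^py,y)\le L^{3n}r.
\]
Let $P:=\Gamma_p(y)$ and $\delta(x):=d(x,P)$. Every point of $TP\cup T^{-1}P$ is within $L\eta$ of $P$, so $\delta(T^{\pm1}x)\le L(\delta(x)+\eta)$. Iterating, and using $L\ge2$,
\begin{equation}\label{eq:delta}
\delta(T^jx)\le L^{|j|}\big(\delta(x)+2\eta\big)\qquad(x\in X,\ j\in\Z).
\end{equation}

Put $\theta:=L^{8n}r$. By hypothesis, the $p$ closed balls of radius $\theta$ centred in $P$ do not cover $\Orb$. Let $w:=T^ty$, where $|t|$ is least such that $\delta(T^ty)>\theta$. Then $\theta<\delta(w)\le L(\theta+\eta)\le2L\theta$. Choose $0\le l<p$ with $d(w,T^ly)=\delta(w)$, and let $y':=T^{-l}w$. As $l\le2n-2$, we have $d(y,y')\le L^{2n}\theta=L^{10n}r$.

Let $0\le j<n$. Since $w=T^{l-j}(T^jy')$ and $|l-j|\le2n$, \eqref{eq:delta} gives
\[
\delta(T^jy')>L^{-2n}\theta-2\eta\ge(L^{6n}-2L^{3n})r,\qquad\delta(T^jy)\le2L^n\eta\le2L^{4n}r.
\]
As $\delta$ is $1$-Lipschitz and $L^{6n}-2L^{3n}-2L^{4n}\ge2$, the sets $\Gamma_n(y)$ and $\Gamma_n(y')$ are more than $2r$ apart. So $B_n(y',r)$ is disjoint from $B_n(y,r)$, and has measure less than $1/2$.
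\end{proof}

We now apply this at many scales at once. Given an integer $a\ge23$, let $(b_n)$ be as in Lemma~\ref{lem:coefficients} for $\lambda:=L^{a+2}$, and let $r_n:=L^{-an}$. For an orbit $\Orb$, define
\[
E_a(\Orb):=\big\{n\in\{1,2,4,8,\dots\}:\Ncov(\Orb,2L^{(8-a)n})>2n\big\}.
\]
For $y\in X$ and a finite set $F$ of positive integers, set
\begin{equation}\label{eq:v}
\psi_n(x):=\max\Big\{0,\,1-\frac{2\,d(x,\Gamma_n(y))}{r_n}\Big\},\qquad v_{y,F}:=\sum_{n\in F}b_nS_n\psi_n.
\end{equation}
Both $\psi_n$ and $\psi_n\circ T^n$ have Lipschitz constant at most $2L^{(a+1)n}\le\lambda^n$, so $v_{y,F}$ satisfies \eqref{eq:test}. Moreover, $v_{y,F}(y)=\sum_{n\in F}nb_n$.

\begin{prop}\label{prop:key}
For every orbit $\Orb$ and every finite $F\subseteq E_a(\Orb)$, there is $y\in\Orb$ such that
\[
v_{y,F}(y)-\inf_{\Orb}v_{y,F}\ge\frac12\sum_{n\in F}nb_n.
\]
\end{prop}

\begin{proof}
Fix $\mu\in\M_T$ supported in the closure of $\Orb$, and list $F$ as $n_1<\dots<n_k$. Starting from any $y_0\in\Orb$, use Lemma~\ref{lem:local} to choose $y_1,\dots,y_k\in\Orb$ successively, with
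\[
d(y_{j-1},y_j)\le L^{(10-a)n_j},\qquad\mu\big(B_{n_j}(y_j,r_{n_j})\big)\le1/2.
\]
Let $y:=y_k$, and consider $n=n_j$. The later elements of $F$ are at least $2n$, so, as $a\ge23$,
\[
L^nd(y,y_j)\le L^n\sum_{n'\ge2n}L^{(10-a)n'}\le2L^{(21-2a)n}\le r_n/2.
\]
Hence $B_n(y,r_n/2)\subseteq B_n(y_j,r_n)$. The function $\psi_n$ vanishes outside the first of these sets, so $\mu(S_n\psi_n)=n\mu(\psi_n)\le n/2$. Therefore $\inf_{\Orb}v_{y,F}\le\mu(v_{y,F})\le\frac12\sum_{n\in F}nb_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $\Orb$ be the orbit of $z$. There is $c>0$ such that $\Ncov(\Orb,r)\ge c\log(1/r)$ for all small $r$. Choose $a\ge23$ with $c(a-8)\log L\ge3$; then $E_a(\Orb)$ contains all large powers of $2$.

By Lemma~\ref{lem:UBP}, it is enough to rule out a bound $|S_Nf(T^{-N}z)|\le C|f|_\omega$ on $\W_\omega$. Given such a bound, every $v_{y,F}$ satisfies $|v_{y,F}-v_{y,F}(z)|\le2C$ on the backward orbit of $z$, and hence on its $\alpha$-limit set $Z$.

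If $z\in Z$, then $\Orb\subseteq Z$, and Proposition~\ref{prop:key} gives $\sum_{n\in E_a(\Orb)}nb_n\le8C$, contrary to \eqref{eq:coefficients}. If $z\notin Z$, then $d(T^jz,Z)\ge L^{-j}d(z,Z)>0$ for $j\ge0$, because $T^{-1}Z=Z$. So, with $y=z$ in \eqref{eq:v}, there is $n_0$ such that $\psi_n$ vanishes on $Z$ for all $n\ge n_0$. For $F\subseteq[n_0,\infty)$ we get $v_{z,F}=0$ on $Z$, so $\sum_{n\in F}nb_n=v_{z,F}(z)\le2C$. This again contradicts \eqref{eq:coefficients}.
\end{proof}

\section{Thin sets and manifolds}\label{sec:manifolds}

For $s>0$, an \emph{$s$-chain} in $Y\subseteq X$ is a finite sequence in $Y$ whose consecutive terms are at distance at most $s$. The \emph{$s$-components} of $Y$ are the classes of points joined by $s$-chains; they are open and closed in $Y$. The next lemma is a metric form of the argument of Morse \& Hedlund \cite{MH}.

\begin{lem}\label{lem:MH}
Let $T$ be $L$-Lipschitz, with $L\ge2$, and let $Y$ be a non-empty compact set with $TY=Y$ and $\Ncov(Y,r)\le m$, where $m\ge1$ is an integer. Then $Y$ has a partition into at most $m$ closed sets of diameter at most $L^{2m}r$ which are permuted by $T$.
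\end{lem}

\begin{proof}
Cover $Y$ by $m$ of its subsets, each of diameter at most $r$. For $s\ge r$, each of these lies in one $s$-component, so there are at most $m$ components. Any $s$-chain can be shortened so that it passes through each covering set at most once, so each component has diameter at most $m(r+s)\le2ms$.

As $s$ runs through the $m+1$ values $L^jr$, $0\le j\le m$, the partition into $s$-components becomes coarser. So for some $s\le L^{m-1}r$ the $s$-components are also the $Ls$-components. Then $T$ maps each $s$-component into an $s$-component, and since $TY=Y$ it permutes them. Finally, $2ms\le L^{2m}r$.
\end{proof}

If $Y$ is thin, Lemma~\ref{lem:MH} gives partitions, permuted by $T$, into $p_j$ closed sets of diameter at most $\theta_j>0$, where
\begin{equation}\label{eq:liouville}
p_j^{-1}\log(1/\theta_j)\to\infty.
\end{equation}
In particular $\theta_j\to0$, so $Y$ is totally disconnected and $T|_Y$ is equicontinuous. If $T|_Y$ is transitive, then the permutations are cyclic, so $T|_Y$ is a periodic orbit or is conjugate to an adding machine.

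\begin{proof}[Proof of Corollary~\ref{cor:cases}]
A set and its closure have the same covering numbers, and a transitive map is surjective. By the preceding paragraph, the orbit in (a) and the space in (b) are not thin. So Theorems~\ref{thm:orbit} and~\ref{thm:transitive}(a) apply.
\end{proof}

The dynamical part of Theorem~\ref{thm:manifold} is the following statement, which is valid on any compact metric space.

\begin{prop}\label{prop:uniform}
Let $T$ and $T^{-1}$ be $L$-Lipschitz, with $L\ge2$. Suppose that, for some concave modulus $\omega$ which is not Dini, every $f\in\W_\omega$ has a bounded sub-action. Let $a\ge23$ be an integer, and put
\[
\theta_n:=L^{(13-a)n},\qquad A_{n,p}:=\{x\in X:d(T^{ip}x,x)\le\theta_n\text{ for all }i\in\Z\}.
\]
Then for every $n_0\ge1$ there is $n_1$ such that the sets $A_{n,p}$, with $n_0\le n\le n_1$ and $1\le p\le2n$, cover $X$. Moreover, the uniform closure $G$ of $\{T^i:i\in\Z\}$ is a procyclic compact group of homeomorphisms.
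\end{prop}

\begin{proof}
If $f\in\W_\omega$, then bounded sub-actions for $f$ and $-f$ show that $\sup_N\|S_Nf\|_\infty<\infty$. By uniform boundedness, there is $C$ with $\|S_Nf\|_\infty\le C|f|_\omega$ for all $f\in\W_\omega$ and all $N$. So each $v_{y,F}$ varies by at most $2C$ along any orbit, and Proposition~\ref{prop:key} gives $\sum_{n\in E_a(\Orb)}nb_n\le4C$ for every orbit $\Orb$.

Choose $n_1$ with $\sum_{n_0\le n\le n_1}nb_n>4C$. If $x\in X$ has orbit $\Orb$, then some power of two $n\in[n_0,n_1]$ lies outside $E_a(\Orb)$. By Lemma~\ref{lem:MH}, $T$ permutes a partition of $\overline{\Orb}$ into at most $2n$ sets of diameter at most $2L^{(12-a)n}\le\theta_n$. Hence $x\in A_{n,p}$ for some $p\le2n$.

With $q:=(2n_1)!$, it follows that $d(T^{iq}x,x)\le\theta_{n_0}$ for all $x\in X$ and $i\in\Z$. So $d(T^ix,T^iy)\le2\theta_{n_0}+L^qd(x,y)$ for all $i\in\Z$. As $n_0$ is arbitrary, the powers of $T$ are equicontinuous, and $G$ is a compact group of homeomorphisms. The closure of $\{T^{iq}:i\in\Z\}$ is a closed subgroup of finite index, hence open, and it lies within $\theta_{n_0}$ of the identity. Thus $G$ is profinite, and it is topologically generated by $T$.
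\end{proof}

We shall use three classical results. In (T1) and (T2), $M'$ is a connected topological $m$-manifold without boundary, with a compatible metric.
\begin{itemize}
\item[(T1)] There is $\varepsilon>0$ such that every non-trivial finite group of homeomorphisms of $M'$ has an orbit of diameter at least $\varepsilon$ (Newman \cite{Ne}; see also \cite{Dr}).
\item[(T2)] If the group $\Z_\ell$ of $\ell$-adic integers acts continuously and faithfully on $M'$, then $M'/\Z_\ell$ has integral cohomological dimension $m+2$, and so has covering dimension at least $m+2$ (Yang \cite{Ya}; see also \cite{RS}).
\item[(T3)] A separable metric space of zero $(m+1)$-dimensional Hausdorff measure has covering dimension at most $m$ (Szpilrajn; see \cite[Chapter~VII]{HW}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
For any $f\in C(M)$ and $k\ge1$,
\begin{equation}\label{eq:average}
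f=\frac1kS_kf+w\circ T-w,\qquad\text{where }w:=-\frac1k\sum_{i=0}^{k-1}S_if.
\end{equation}
If $T^k=\mathrm{id}$, then each value of $\frac1kS_kf$ is the integral of $f$ for an invariant measure. So (a) implies (b) and (c), and each of these clearly implies (d).

Assume (d). Let $m:=\dim M$, apply Proposition~\ref{prop:uniform} with $a:=2m+23$, and suppose for a contradiction that $G$ is infinite. It acts faithfully on the interior $M'$ of $M$. Being procyclic, $G$ is a product, over the primes $\ell$, of groups which are either finite cyclic $\ell$-groups or copies of $\Z_\ell$. If all the factors were finite, then infinitely many would be non-trivial, and every neighbourhood of the identity would contain one of them, contrary to (T1). So $G$ has a closed subgroup $H\cong\Z_\ell$.

The metric $d_G(x,y):=\max_{g\in G}d(gx,gy)$ is $G$-invariant and defines the topology of $M$. If $x,y\in A_{n,p}$, with $p\le2n$ and $d(x,y)\le\theta_n$, then $d(T^{ip}x,T^{ip}y)\le3\theta_n$ for all $i\in\Z$, so $d_G(x,y)\le3L^{2n}\theta_n$. Now $M$ is covered by at most $c\,\theta_n^{-m}$ sets of $d$-diameter at most $\theta_n$, where $c$ depends only on $M$. Intersect these sets with $A_{n,p}$, for $n_0\le n\le n_1$ and $p\le2n$. We obtain a cover of $M$ by sets whose $d_G$-diameters, raised to the power $m+1$, have sum at most
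\[
\sum_{n\ge n_0}2nc\,\theta_n^{-m}(3L^{2n}\theta_n)^{m+1}=2c\,3^{m+1}\sum_{n\ge n_0}nL^{-8n}.
\]
This tends to $0$ as $n_0\to\infty$, so $(M,d_G)$ has zero $(m+1)$-dimensional Hausdorff measure. The topology of $M/H$ is given by the metric $\min_{h\in H}d_G(hx,y)$, for which the projection from $(M,d_G)$ is $1$-Lipschitz. By (T3), its subspace $M'/H$ has dimension at most $m$, which contradicts (T2). Hence $G$ is finite, and (a) holds.
\end{proof}

\section{Transitive maps}\label{sec:transitive}

The proof of Lemma~\ref{lem:local} uses $T^{-1}$, so for non-invertible maps we argue differently. We shall reduce to the uniquely ergodic case, count $r$-components, and bound their diameters by the following lemma.

\begin{lem}\label{lem:discrepancy}
Let $T$ be uniquely ergodic, with invariant measure $\mu$ of full support. Let $r>0$, let $D\ge1$ be an integer, and suppose that $\|S_Ng-N\mu(g)\|_\infty\le D$ for all $N\ge1$ and all $r^{-1}$-Lipschitz functions $g:X\to[-1,1]$. Then every $r$-component of $X$ has diameter at most $2000D^3r$.
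\end{lem}

\begin{proof}
Let $x,x'$ be in the same $r$-component, and put $\varphi:=d(\cdot,x)/r$ and $R:=\varphi(x')$. For $c\in[0,R]$ and $i\ge1$, the open set $U_i=U_i(c):=\{|\varphi-c|<i\}$ meets any $r$-chain from $x$ to $x'$, so it has positive measure.

By a \emph{bump} we mean a function $h=H\circ\varphi$, where $H:\R\to[0,1]$ is $1$-Lipschitz. Bumps are \emph{disjoint} if the corresponding sets $\{H>0\}$ are pairwise disjoint. For integers $t\ge0$, write $V_h(t):=S_th(x)-t\mu(h)$. A signed sum of disjoint bumps is $r^{-1}$-Lipschitz with values in $[-1,1]$, so for any finite family of disjoint bumps,
\begin{equation}\label{eq:bumps}
\sum_h|V_h(t)|\le D\qquad(t\ge0).
\end{equation}
Set $q:=D+8$, $K:=4D+1$ and $I:=(K+1)q$.

\smallskip
\emph{Claim: for each $c\in[0,R]$ there is an integer $1\le i\le I$ with $\mu(U_{i+1})\le2\mu(U_i)$.}

Suppose not. For $0\le k\le K$ put $i_k:=(K+1-k)q$, $u_k:=\mu(U_{i_k})$ and $w_k:=\lceil D/u_k\rceil\le2D/u_k$. For $1\le k\le K$, choose bumps as follows:
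\begin{itemize}
\item $h'_k$ equals $1$ where $|\varphi-c|\in[i_k,i_k+1]$, and vanishes unless $|\varphi-c|\in(i_k-1,i_k+2)$;
\item $h_k$ equals $1$ where $|\varphi-c|\in[i_k-1,i_k+2]$, and vanishes unless $|\varphi-c|\in(i_k-2,i_k+3)$.
\end{itemize}
The $h_k$ may be taken disjoint. Since the measure more than doubles at each step,
\[
\mu(h'_k)>u_k,\qquad u_k\le2^{-q}u_{k-1},\qquad\mu(h_k)\le\mu(U_{i_k+3})\le2^{3-q}u_{k-1}.
\]
As $2^q\ge256D$, it follows that
\begin{equation}\label{eq:windows}
3w_{k-1}\le w_k,\qquad3w_{k-1}\,\mu(h_k)\le1/4.
\end{equation}
Also $w_k\mu(h'_k)>D$. So by hypothesis, every block of $w_k$ consecutive non-negative integers contains some $t$ with $h'_k(T^tx)>0$, and hence $h_k(T^tx)=1$.

We show by induction on $k$ that every block of $3w_k$ consecutive non-negative integers contains some $t$ with $|V_{h_l}(t)|\ge1/4$ for all $1\le l\le k$. This is vacuous for $k=0$. For $k\ge1$, choose $t_0$ in the middle third of the block with $h_k(T^{t_0}x)=1$. Let $J^-$ be the block of length $3w_{k-1}$ ending at $t_0$, and $J^+$ the block of that length starting at $t_0+1$. By \eqref{eq:windows}, both lie in the given block, and for $t^\pm\in J^\pm$,
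\[
V_{h_k}(t^+)-V_{h_k}(t^-)\ge1-6w_{k-1}\,\mu(h_k)\ge1/2.
\]
So $|V_{h_k}|\ge1/4$ throughout $J^-$ or throughout $J^+$, and we apply the inductive hypothesis to that block. The case $k=K$ contradicts \eqref{eq:bumps}, since $K/4>D$. This proves the claim.

\smallskip
For $c\in[0,R]$, with $i$ as in the claim, let $h:=\min\{1,\max\{0,i+1-|\varphi-c|\}\}$. Then $\mu(h)>0$, and $\mu\{0<h<1\}\le\mu(U_{i+1}\setminus U_i)\le\mu(h)$. If $\mu(h)\le1/2$, choose $N$ with $1/4\le N\mu(h)\le1/2$. Outside a set of measure at most $1/2$ the sum $S_Nh$ is an integer, so $\int|S_Nh-N\mu(h)|\,d\mu\ge1/8$. By unique ergodicity, this integral is the Ces\`aro limit of $|V_h(t+N)-V_h(t)|$. As $V_h$ is bounded, it follows that
\[
\liminf_{n\to\infty}\frac1n\sum_{t<n}|V_h(t)|\ge\frac1{16}.
\]
The multiples $c$ of $2I+2$ in $[0,R]$ give more than $R/(2I+2)$ disjoint bumps of this form. At most one of them has $\mu(h)>1/2$, and by \eqref{eq:bumps} there are at most $16D$ others. Since $I\le54D^2$, we conclude that $R\le(16D+1)(2I+2)\le2000D^3$.
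\end{proof}

For the rest of this section, $T$ is transitive and $L$-Lipschitz, with $L\ge2$. Then $T$ is surjective, and has a dense forward orbit. It also has a backward orbit which accumulates at every point, by Baire's theorem in the compact space of backward orbits.

\begin{proof}[Proof of Theorem~\ref{thm:transitive}\textup{(a)}]
Let $\omega$ be non-Dini, and let $(z_{-N})$ be a backward orbit which accumulates at every point. By Lemma~\ref{lem:UBP}, it suffices to show that $X$ is thin if the functionals $f\mapsto S_Nf(z_{-N})$ are uniformly bounded on $\W_\omega$. In that case, as $S_Nf(z_{-k})$ is a difference of two such sums for $k\ge N$, and these points $z_{-k}$ are dense, there is $C\ge1$ with
\begin{equation}\label{eq:bounded}
\|S_Nf\|_\infty\le C|f|_\omega\qquad(f\in\W_\omega,\ N\ge1).
\end{equation}
Let $(b_n)$ be as in Lemma~\ref{lem:coefficients}, with $\lambda=L$.

\smallskip
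\emph{Step 1: $T$ is uniquely ergodic.} Let $\psi:X\to[0,1]$ be $1$-Lipschitz, and $v:=\sum_{n\le k}b_nS_n\psi$. By \eqref{eq:test} and \eqref{eq:bounded}, $v$ varies by at most $2C$ on a dense forward orbit, and hence on $X$. So $|\mu(\psi)-\nu(\psi)|\sum_{n\le k}nb_n\le2C$ for all $\mu,\nu\in\M_T$. Letting $k\to\infty$ gives $\mu(\psi)=\nu(\psi)$, and so $\mu=\nu$.

\smallskip
\emph{Step 2: the invariant measure $\mu$ has full support.} Its support $Z$ satisfies $TZ\subseteq Z$, and $f:=\omega(d(\cdot,Z))$ belongs to $\W_\omega$, because $\omega$ is subadditive. If $(x_{-j})$ is a backward orbit of a point $x_0\notin Z$, then $d(x_{-j},Z)\ge L^{-j}d(x_0,Z)$. As $\omega$ is not Dini, $S_Nf(x_{-N})\ge\sum_{j=1}^N\omega(L^{-j}d(x_0,Z))\to\infty$, contrary to \eqref{eq:bounded}.

\smallskip
\emph{Step 3: counting components.} Let $\mathcal P_n$ be the set of $L^{-n}$-components of $X$, let $m_n$ be its cardinality, and fix $x\in X$. If $m_n\ge2$ and $A\in\mathcal P_n$, then $0<\mu(A)<1$ by Step~2. Since $S_N\mathbf1_A(x)$ is an integer,
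\[
|S_N\mathbf1_A(x)-N\mu(A)|\ge\frac{1-\cos(2\pi N\mu(A))}{2\pi},
\]
and the Ces\`aro limit of the right-hand side is $1/(2\pi)>1/7$. So for each $k$ there is $N$ such that
\[
\sum_{n\le k}b_n\sum_{A\in\mathcal P_n}|S_N\mathbf1_A(x)-N\mu(A)|\ge\frac17\sum_{n\le k}b_n(m_n-1).
\]
The left-hand side is $S_Ng(x)-N\mu(g)$, where $g=\sum_{n\le k}b_n\sum_{A\in\mathcal P_n}\pm\mathbf1_A$ for suitable signs. Distinct members of $\mathcal P_n$ are more than $L^{-n}$ apart, so $|g|_\omega\le2$ by \eqref{eq:coefficients}. By Step~1, $g-\mu(g)\in\W_\omega$, so \eqref{eq:bounded} gives $\sum_nb_n(m_n-1)\le14C$.

\smallskip
\emph{Step 4: $X$ is thin.} Let $\varepsilon>0$. By Step~3, the sum of $nb_n$ over those $n$ with $m_n>\varepsilon n+1$ is finite. So is its sum over those $n$ with $b_n<n^{-3}$. As $\sum_nnb_n=\infty$, infinitely many $n$ satisfy both $m_n\le\varepsilon n+1$ and $b_n\ge n^{-3}$. For such $n$, every $L^n$-Lipschitz $g:X\to[-1,1]$ has $|g|_\omega\le2/b_n\le2n^3$, by \eqref{eq:coefficients}. So Lemma~\ref{lem:discrepancy} applies with $r=L^{-n}$ and $D=\lceil2Cn^3\rceil$, and gives
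\[
\Ncov(X,C'n^9L^{-n})\le m_n\le\varepsilon n+1,
\]
where $C'$ depends only on $C$. Hence $\liminf_{r\to0}\Ncov(X,r)/\log(1/r)\le\varepsilon/\log L$, for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}\textup{(b)}]
Write $\Lip(g)$ for the Lipschitz constant of $g$, and $|g|_\alpha$ for its $\alpha$-H\"older seminorm. By hypothesis and uniform boundedness, there is $C$ such that $\sup_N\|S_Nh\|_\infty\le C|h|_\alpha$ for every $\alpha$-H\"older function $h$ with zero integrals. The transfer function of $h$ which vanishes at a given point with dense forward orbit then has supremum norm at most $C|h|_\alpha$.

Take cyclically permuted partitions of $X$ as in \eqref{eq:liouville}. An orbit segment of length $p_j$ visits each element of the $j$th partition exactly once. So for Lipschitz $g$, the average $g^{(j)}:=p_j^{-1}S_{p_j}g$ varies by at most $\theta_j\Lip(g)$. In particular $T$ has a unique invariant measure $\mu$. Moreover, $\Lip(g^{(j)})\le L^{p_j}\Lip(g)$, so
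\[
|g^{(j)}|_\alpha\le\Lip(g)/K_j,\qquad\text{where }K_j:=\theta_j^{\alpha-1}L^{-p_j}.
\]
Apply the identity \eqref{eq:average}, with $k=p_j$, to $g-\mu(g)$. It shows that, for every $j$, this function has a transfer function of supremum norm at most
\begin{equation}\label{eq:transfer}
2p_j\|g\|_\infty+C\,\Lip(g)/K_j.
\end{equation}

By \eqref{eq:liouville}, $p_j^{-1}\log K_j\to\infty$. After passing to a subsequence, the numbers $c_j:=1/\log K_j$ $(j\ge1)$ satisfy
\[
0<p_jc_j\le2^{-j},\qquad c_{j+1}\le c_j/2,\qquad c_{j+1}K_{j+1}\ge2c_jK_j.
\]
Define $\omega(r):=\sum_jc_j\min\{1,K_jr\}$. This concave modulus is not Dini, because $\int_0^1\omega(r)/r\,dr\ge\sum_jc_j\log K_j=\infty$. It satisfies $\omega(r)\le2c_jK_jr+2c_{j+1}$ for all $j$ and $r$.

Let $|f|_\omega\le1$, and put $f_j(x):=\min_y\big(f(y)+2c_jK_jd(x,y)\big)$. Then $\Lip(f_j)\le2c_jK_j$ and $0\le f-f_j\le2c_{j+1}$. So $f=f_1+\sum_{j\ge2}g_j$ uniformly, where $g_j:=f_j-f_{j-1}$ has $\|g_j\|_\infty\le2c_j$ and $\Lip(g_j)\le3c_jK_j$. By \eqref{eq:transfer}, $f_1-\mu(f_1)$ is a continuous coboundary, and $g_j-\mu(g_j)$ has a transfer function of norm at most $4p_jc_j+3Cc_j$. These bounds are summable, so $f-\mu(f)=f-\beta(f)$ is a continuous coboundary.
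\end{proof}

\section{Further results and remarks}\label{sec:remarks}

The first two remarks show that the hypotheses of our theorems are needed.

\begin{rem}\label{rem:odometer}
Theorem~\ref{thm:manifold} is false on Cantor sets, and Theorem~\ref{thm:transitive}(b) has infinite examples. Let $Tx=x+1$ on $X=\Z_2$, and let $d(x,y):=\exp(-4^j)$, where $2^j$ is the largest power of $2$ dividing $x-y$. Then $T$ is a minimal, uniquely ergodic isometry, and $X$ is thin.

For $f\in\W_\omega$, the averages $f_j:=2^{-j}S_{2^j}f$ satisfy $\|f_j\|_\infty\le|f|_\omega\,\omega(e^{-4^j})$, and $f_j-f_{j+1}$ has the transfer function $-\frac12S_{2^j}f_j$. So Liv\v{s}ic's theorem and the Ma\~n\'e lemma hold whenever $\sum_j2^j\omega(e^{-4^j})<\infty$. This includes all H\"older moduli, and also the non-Dini moduli equal to $1/\log(1/r)$ near $0$.
\end{rem}

\begin{rem}\label{rem:noninvertible}
Theorems~\ref{thm:orbit} and~\ref{thm:transitive}(a) do not extend to all Lipschitz surjections having a two-sided orbit which is not thin. Let $T$ be the one-sided shift, with the metric $2^{-\min\{i:\,x_i\ne y_i\}}$, on the compact set $X$ consisting of $0^\infty$ and the points
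\[
x_{j,m}:=0^j1(0^m1)^\infty\quad(0\le j\le m,\ m\ge1),\qquad x_{j,\infty}:=0^j10^\infty\quad(j\ge0).
\]
The backward orbit $(x_{j,\infty})_{j\ge0}$ is not thin. Nevertheless, Liv\v{s}ic's theorem holds whenever $\varepsilon_m:=(m+1)\,\omega(2^{-m})\to0$, for example for the non-Dini moduli equal to $1/(\log(1/r)\log\log(1/r))$ near $0$.

To see this, let $f\in\W_\omega$ with $|f|_\omega\le1$, and define $v(0^\infty):=0$ and $v(x_{j,m}):=-\sum_{i=0}^jf(x_{i,m})$, for $m\le\infty$. The sums of $f$ over periodic orbits vanish, so $v(x_{m,m})=0$ and $f=v\circ T-v$. For finite $m$ we have $|v(x_{j,m})-v(x_{j,\infty})|\le\varepsilon_m$. Taking $m=j$ gives $|v(x_{j,\infty})|\le\varepsilon_j$ for $j\ge1$. These two bounds show that $v$ is continuous at the points $x_{j,\infty}$ and $0^\infty$, and all other points are isolated.
\end{rem}

\begin{rem}\label{rem:open}
We do not know whether Theorem~\ref{thm:manifold} holds for all Lipschitz surjections of compact connected manifolds. The transitive case is covered by Corollary~\ref{cor:cases}(b). Remark~\ref{rem:noninvertible} shows that the conclusion of Proposition~\ref{prop:uniform} can fail for maps which are neither invertible nor transitive.
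\end{rem}

\begin{rem}
A proof of the Hilbert--Smith conjecture in all dimensions has been announced in \cite{OA}. It would replace the last paragraph of the proof of Theorem~\ref{thm:manifold}, and, with Proposition~\ref{prop:uniform}, would extend that theorem to any compatible metric on $M$ for which $T$ is bi-Lipschitz. None of our proofs depends on it.
\end{rem}

\end{document}
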